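# A short proof that Liouville closure preserves truncation closedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Camacho proved that the Liouville closure of a truncation closed differential field of transseries containing $\mathbb R$ is truncation closed, provided its monomials satisfy a splitting condition. We give a short, self-contained proof that does not need this condition. The key observation is that if $y$ satisfies a first-order linear equation over a truncation closed differential field $F$ of exponential transseries, then so does the shortest truncation of $y$ outside $F$.

## 1. Introduction

Let $\mathbb T\subseteq\mathbb R[[G^{\mathrm{LE}}]]$ be the field of logarithmic-exponential transseries. As in [C2], we use the derivation $f'=x\,df/dx$. The *Liouville closure* $K^{\mathrm{Li}}$ of a differential subfield $K\supseteq\mathbb R$ is the smallest real closed subfield of $\mathbb T$ that contains $K$ and is closed under exponentiation and integration.

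**Theorem.** *Let $K\supseteq\mathbb R$ be a truncation closed differential subfield of $\mathbb T$. Then $K^{\mathrm{Li}}$ is truncation closed and $K^{\mathrm{Li}}\cap G^{\mathrm{LE}}$ splits.*

Truncation is defined in §2, and splitting at the end of §4.

**Previous results.** Camacho [C2, Theorem 8.3] proved the theorem under the additional hypothesis that $K\cap G^{\mathrm{LE}}$ splits. His earlier version [C1] uses a hypothesis called IL-closedness. I know of no other proof. Preservation of truncation closedness under field generation and real closure goes back to Mourgues and Ressayre [MR]. For generalizations to henselizations and power series operations, see [Fo, D, Fr].

Taking the algebraic results as given, the proof in [C2] uses:

- a theory of supported and small operators (Chapter 5);
- an expansion of $(I-a\partial)^{-1}f$ and a transfinite induction on the supports of $a$ and $f$ (§6.2);
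- a transfer through a tower of Hahn fields, a construction of antiderivatives, and another transfinite induction (§§7.5–7.6);
- a separate treatment of exponentials by power series substitution (§§3.1, 7.2);
- preservation of splitting under each extension (§§7.3, 8.2).

**What is new.** Lemma 2 and Proposition 3 below replace all five steps. We truncate the differential equation itself, so we never need to expand its solution. This treats integrals and exponentials together. The splitting hypothesis is not used, and the splitting conclusion follows in a few lines at the end. Thus the theorem also covers fields such as $\mathbb R(x,x^\pi e^x)$, whose monomials do not split.

We assume only the construction of $\mathbb T$ and textbook valuation theory. No result of [C1, C2] is used, and the classical algebraic lemma is reproved in the appendix.

Adjoining a series whose proper truncations are already present is the method of [MR]; compare the serial cuts of [H]. The stabilizer of a cut is a standard tool of valuation theory. The use of a maximal subfield and the reduction to exponential transseries follow [C2].

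## 2. The first missing truncation

Let $G$ be an ordered abelian group of monomials. The Hahn field $\mathbb R[[G]]$ consists of the series $f=\sum f_{\mathfrak m}\mathfrak m$ with reverse well-ordered support. For $f\ne0$ let $\mathfrak d(f)=\max\operatorname{supp}f$. The relations $\preceq,\prec,\asymp$ compare these leading monomials, with $0$ below every monomial. For $V\subseteq G$ and $\mathfrak n\in G$ put
$$f_V=\sum_{\mathfrak m\in V}f_{\mathfrak m}\mathfrak m,\qquad f|_{\mathfrak n}=\sum_{\mathfrak m\succ\mathfrak n}f_{\mathfrak m}\mathfrak m .$$

The *truncations* of $f$ are the series $f_U$ with $U\subseteq G$ upward closed. They are $f$ itself and the *proper* truncations $f|_{\mathfrak n}$ with $\mathfrak n\in\operatorname{supp}f$. They are well ordered by inclusion of supports.

A set is *truncation closed* if it contains all truncations of its elements. A truncation closed ring $R\supseteq\mathbb R$ contains the support of each of its elements, since each term is a difference of two truncations.

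**Lemma 1** (classical; see the appendix). *Let $G$ be divisible and let $S\supseteq\mathbb R$ be a truncation closed subset of $\mathbb R[[G]]$. Then the field generated by $S$ and its real closure in $\mathbb R[[G]]$ are truncation closed.*

Let $R\supseteq\mathbb R$ be a truncation closed subring of $\mathbb R[[G]]$. Every series $y\notin R$ has a shortest truncation $z\notin R$, which we call its *first missing truncation* over $R$. The set $R\cup\{z\}$ is truncation closed. If $U$ is the upward closure of $\operatorname{supp}z$, then
$$y_U=z,\qquad y|_{\mathfrak m}\in R\quad\text{for all }\mathfrak m\in U. \tag{1}$$

**Lemma 2.** *Let $R$ be as above and let $U\subseteq G$ be upward closed. Let $g$ be a series with $g|_{\mathfrak m}\in R$ for all $\mathfrak m\in U$. For every $a\in R$ with $a\preceq1$ there is $\bar a\in R$, with the same constant term as $a$, such that*
$$(ag)_U\in\bar a\,g_U+R .$$

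*Proof.* The stabilizer $H=\{\mathfrak h\in G:\mathfrak hU=U\}$ is a convex subgroup, because $\mathfrak hU$ shrinks as $\mathfrak h$ grows. Since $a\preceq1$, the series $\bar a=a_H$ is a truncation of $a$. It lies in $R$ and has the same constant term as $a$. Multiplication by an element of $H$ preserves $U$ and its complement, so $(\bar ag)_U=\bar a\,g_U$.

Put $b=a-\bar a\in R$. It remains to show that $(bg)_U\in R$, and we may assume $b\neq0$. Then $\mathfrak d(b)\prec1$ and $\mathfrak d(b)\notin H$, so $\mathfrak d(b)U\supsetneq U$. Choose $\mathfrak m\in U$ with $\mathfrak d(b)\mathfrak m\notin U$. Since $b(g-g|_{\mathfrak m})\preceq\mathfrak d(b)\mathfrak m$, we get $(bg)_U=(b\cdot g|_{\mathfrak m})_U\in R$. ∎

## 3. Truncating a differential equation

We recall the construction of exponential transseries from [DMM] or [ADH, Appendix A]. We have $\mathbb T_{\exp}=\bigcup_n\mathbb R[[G_n]]$, where $G_{-1}=\{1\}$, $G_0=x^{\mathbb R}$, and for $n\ge0$,
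$$A_n=\{a\in\mathbb R[[G_n]]:\operatorname{supp}a\succ G_{n-1}\},\qquad G_{n+1}=G_n\exp(A_n).$$
Each $G_n$ is a convex subgroup of $G=\bigcup_nG_n$. The derivation acts term by term, with $(x^r)'=rx^r$ and $(e^a)'=a'e^a$.

Write $f^\dagger=f'/f$. For $n\ge0$ and $\mathfrak m\in G_n$ we have
$$\operatorname{supp}\mathfrak m^\dagger\subseteq\{\mathfrak n\in G_{n-1}:\mathfrak n\succeq1\}. \tag{2}$$
This follows by induction on $n$ from $(x^r)^\dagger=r$ and $(\mathfrak me^a)^\dagger=\mathfrak m^\dagger+\sum_{\mathfrak p}a_{\mathfrak p}\mathfrak p\,\mathfrak p^\dagger$.

Call the set $\{1\}$ and the cosets $\mathfrak mG_{n-1}$ with $\mathfrak m\in G_n\setminus G_{n-1}$, $n\geq0$, *blocks*. They partition $G$ into convex sets, so they are linearly ordered. By (2), the support of $\mathfrak m'$ lies in the block of $\mathfrak m$. Hence, for $f\in\mathbb T_{\exp}$,
$$(f')_V=(f_V)'\quad\text{whenever $V$ is a union of blocks.} \tag{3}$$
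Taking $V=\{\mathfrak m:\mathfrak m\succeq1\}$ gives
$$f\preceq1\ \Longrightarrow\ f'\prec1. \tag{4}$$

**Proposition 3.** *Let $F\supseteq\mathbb R$ be a truncation closed differential subfield of $\mathbb T_{\exp}$. Let $y\in\mathbb T_{\exp}\setminus F$ have first missing truncation $z$ over $F$. If $y'\in Fy+F$, then $z'\in Fz+F$.*

*Proof.* We may subtract a proper truncation of $z$ from both $y$ and $z$. We may also divide both by a nonzero real number or by a monomial in $F$. These operations affect neither the hypotheses nor the conclusion. We use induction on the least $n$ with $\operatorname{supp}z\subseteq G_n$.

*Case 1: $\operatorname{supp}z$ has a least element $\mathfrak m$.* Subtracting $z|_{\mathfrak m}$ and dividing by a real number, we arrange that $z=\mathfrak m\notin F$ and $y=\mathfrak m(1+\varepsilon)$ with $\varepsilon\prec1$. Write $y'=ay+b$ with $a,b\in F$, and put $w=b/y=y^\dagger-a$.

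Suppose $w\succeq1$. By (4), $w^\dagger/w=-(1/w)'\prec1$, so
$$w\asymp w+w^\dagger=b^\dagger-a\in F.$$
Then $\mathfrak m=\mathfrak d(b)/\mathfrak d(w)\in F$, a contradiction.

Thus $w\prec1$, and (4) gives $a-\mathfrak m^\dagger=\varepsilon'/(1+\varepsilon)-w\prec1$. All monomials of $\mathfrak m^\dagger$ are $\succeq1$ by (2), so $\mathfrak m^\dagger$ is a truncation of $a$. Hence $\mathfrak m^\dagger\in F$, that is, $z'\in Fz$.

*Case 2: $\operatorname{supp}z$ has no least element, but there is a lowest block meeting it.* Choose $\mathfrak m\in\operatorname{supp}z$ in that block. Then $\mathfrak m$ occurs in a proper truncation of $z$, so $\mathfrak m\in F$. Subtract $z|_{\mathfrak m}$ and divide by $\mathfrak m$. The new $z$ has support in $G_{n-1}$, so the induction hypothesis applies. (This case cannot occur for $n=0$, since blocks in $G_0$ are singletons.)

*Case 3: there is no lowest block meeting $\operatorname{supp}z$.* Let $U$ be the upward closure of $\operatorname{supp}z$. By (1), Lemma 2 applies to $g=y$. We check that it also applies to $g=y'$.

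Given $\mathfrak m\in U$, let $V$ be the union of the block of $\mathfrak m$ and all higher blocks. Some monomial of $z$ lies below $V$, so $V\subseteq U$ and $y_V\in F$. By (3), $(y')_V=(y_V)'\in F$, and therefore its truncation $y'|_{\mathfrak m}$ lies in $F$. This also shows that $U$ is a union of blocks, so $(y')_U=z'$.

Now scale the equation for $y$ to the form
$$py'+qy\in F,\qquad p,q\in F,\quad p,q\preceq1,\quad p=1\text{ or }q=1 .$$
Truncating to $U$ and applying Lemma 2 to both terms gives
$$\bar p\,z'+\bar q\,z\in F,$$
where $\bar p,\bar q\in F$ are not both zero. Since $z\notin F$, we must have $\bar p\ne0$. Hence $z'\in Fz+F$. ∎

## 4. Proof of the theorem

We use the following standard facts [DMM; ADH, Appendix A]. The field $\mathbb T$ is real closed, $G^{\mathrm{LE}}$ is divisible, and the derivation is surjective with kernel $\mathbb R$. The iterated logarithms $\ell_0=x$, $\ell_{k+1}=\log\ell_k$ are monomials. The field $\mathbb T$ is the increasing union of the truncation closed subfields
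$$\mathbb T_k=\{f(\ell_k):f\in\mathbb T_{\exp}\}.$$
The substitution $f\mapsto f(\ell_k)$ is an isomorphism $\mathbb T_{\exp}\to\mathbb T_k$ of ordered exponential fields over $\mathbb R$ that respects monomials and truncations. By the chain rule, it carries the derivation of $\mathbb T_{\exp}$ to the derivation $\delta_kg=\ell_1\cdots\ell_k\,g'$ of $\mathbb T_k$.

**Truncation closedness.** Put $L=K^{\mathrm{Li}}$. For $z\in\mathbb T$,
$$z'\in Lz+L\ \Longrightarrow\ z\in L. \tag{5}$$
Indeed, if $z'=az+b$ with $a,b\in L$, choose $h\in L$ with $h'=a$. Then $(ze^{-h})'=be^{-h}\in L$, so $ze^{-h}\in L$.

Since $\ell_0'=\ell_0$ and $\ell_{k+1}'=1/(\ell_1\cdots\ell_k)$, the field $K(\ell_0,\ell_1,\dots)$ is a differential subfield of $L$. It is truncation closed by Lemma 1. By Zorn's lemma it lies in a maximal truncation closed differential subfield $F$ of $L$. The real closure of $F$ in $L$ is a differential field and is truncation closed by Lemma 1. So $F$ is real closed.

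We claim that $F$ contains every $y\in\mathbb T$ with $y'=ay+b$ for some $a,b\in F$. Suppose such a $y$ lies outside $F$, and let $z$ be its first missing truncation over $F$. Choose $k$ with $y,a,b\in\mathbb T_k$, and put $F_k=F\cap\mathbb T_k$.

The field $F_k$ is truncation closed, and $z$ is also the first missing truncation of $y$ over $F_k$. Since $\ell_1\cdots\ell_k\in F_k$, this field is closed under $\delta_k$, and $\delta_ky\in F_ky+F_k$. Proposition 3, applied in $(\mathbb T_k,\delta_k)$, gives $z'\in Fz+F$. Hence $F(z)$ is a differential field. It lies in $L$ by (5) and is truncation closed by Lemma 1. This contradicts the maximality of $F$ and proves the claim.

Applied to the equations $y'=f$ and $y'=f'y$ with $f\in F$, the claim shows that $F$ is closed under integration and exponentiation. Therefore $L=F$ is a truncation closed differential field.

**Splitting.** Written out, the definition in [C2, §§7.3, 8.2] says that $S\subseteq G^{\mathrm{LE}}$ *splits* if, whenever $S$ contains a monomial
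$$\mathfrak m=\ell_k^{\,r}\,e^{a_0(\ell_k)}\cdots e^{a_n(\ell_k)}\qquad(r\in\mathbb R,\ a_i\in A_i),$$
it contains each displayed factor. Let such an $\mathfrak m$ lie in $L$. Then
$$\log\mathfrak m=a_n(\ell_k)+\dots+a_0(\ell_k)+r\ell_{k+1}$$
lies in $L$, because its derivative $\mathfrak m^\dagger$ does. The support of each summand lies above the supports of all later summands. So each summand is a difference of two truncations of $\log\mathfrak m$, and lies in $L$. Exponentiating shows that each factor of $\mathfrak m$ lies in $L$. ∎

The theorem also holds for the derivation $d/dx$. By Lemma 1 we may replace $K$ by $K(x)$, and the two derivations then give the same Liouville closure.

## Appendix: proof of Lemma 1

This result is quoted from the literature in [C2]. We include a proof for completeness. The steps for rings and real closures follow classical arguments (cf. [MR, Fo, D]), and the step for inverses uses Lemma 2.

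We need two textbook facts [ADH, Chapter 3]. Hahn fields are henselian. A henselian valued field with residue field $\mathbb R$ and divisible value group is real closed.

*Rings.* We claim that every truncation $(fg)_U$ is a $\mathbb Z$-linear combination of products of a truncation of $f$ and a truncation of $g$. This is clear if $(\operatorname{supp}f)(\operatorname{supp}g)\subseteq U$. Otherwise choose $\mathfrak m\in\operatorname{supp}f$ and $\mathfrak n\in\operatorname{supp}g$ with $\mathfrak{mn}\notin U$. Put $f_0=f|_{\mathfrak m}$ and $g_0=g|_{\mathfrak n}$. Since $(f-f_0)(g-g_0)\preceq\mathfrak{mn}$,
$$(fg)_U=(f_0g)_U+(fg_0)_U-(f_0g_0)_U .$$
Lexicographic induction on the ordinal lengths of $f$ and $g$ proves the claim. Thus a truncation closed set generates a truncation closed ring.

Let $E$ be either of the two fields in Lemma 1, and let $R$ be the union of all truncation closed subsets of $E$. By the above, $R$ is a truncation closed ring. It contains $S$ and $E\cap G$. By its definition,
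$$\text{no first missing truncation over $R$ lies in $E$.} \tag{6}$$

*Inverses.* Let $0\neq a\in R$. We show that $y=1/a\in R$. Since $\mathfrak d(a)^{\pm1}\in R$, we may assume $a\asymp1$. If $y\notin R$, take $z$ and $U$ as in (1). Applying Lemma 2 to $ay=1$ gives $\bar az\in R$ with $0\ne\bar a\in R$. So $z\in E$, contrary to (6). Thus $R$ is a field, which proves the first assertion.

*Real closure.* Now let $E$ be the real closure. The field $R$ has residue field $\mathbb R$ and divisible monomial group $E\cap G$, so it suffices to show that $R$ is henselian. Let $P\in R[Y]$ have coefficients $\preceq1$, and write $P_Y=dP/dY$. As $\mathbb R[[G]]$ is henselian, we need only show that every zero $y\preceq1$ of $P$ in $\mathbb R[[G]]$ with $P_Y(y)\asymp1$ lies in $R$. Suppose $y\notin R$, and take $z$ and $U$ as in (1). Note that $1\in U$.

If $\mathfrak m^2\in U$ for all $\mathfrak m\in U$, then $U$ is closed under products. Hence $g\mapsto g_U$ is a ring homomorphism on $\{g:g\preceq1\}$. It sends $P(y)=0$ to a polynomial equation for $z$ over $R$. This equation is nontrivial because some coefficient of $P$ is $\asymp1$. So $z\in E$, contrary to (6).

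Otherwise choose $\mathfrak m\in U$ with $\mathfrak m^2\notin U$, and put $u=y|_{\mathfrak m}\in R$. Then $y-u\preceq\mathfrak m\prec1$, so $P_Y(u)\asymp1$. Taylor's formula gives $y-u+P(u)/P_Y(u)\preceq\mathfrak m^2$. Hence
$$z=y_U=\bigl(u-P(u)/P_Y(u)\bigr)_U\in R,$$
again a contradiction. ∎
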